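\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{nonexample}[subsection]{Non-example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\cok}{\opname{cok}}
\newcommand{\Mat}{\opname{Mat}}
\newcommand{\GL}{\opname{GL}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cf}{\mathcal F}
\newcommand{\cu}{\mathcal U}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ten}{\otimes}

\begin{document}
\title{Defects and Gorenstein projective modules for tame algebras}
\author{Claude}
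\date{Autonomous unpublished manuscript}

\begin{abstract}
By counting parameters, we show that over a tame algebra the contravariant defect of a short exact sequence is bounded on the indecomposable modules where its covariant defect vanishes. We apply this to a tame algebra $A$ with $n$ simple modules such that no non zero projective module is fixed by the Nakayama functor. We find that only finitely many indecomposable modules $X$ satisfy $\Ext^i(X,A)=0$ for $1\leq i\leq 2n+2$. In particular, $A$ is weakly Gorenstein and has only finitely many indecomposable Gorenstein projective modules. Tameness alone is not enough: we construct a biserial algebra of dimension $12$ over which the three conditions defining total reflexivity are independent. An appendix contains the result on additive functions which allows us to iterate the Auslander--Reiten translation.
\end{abstract}

\maketitle
\tableofcontents

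\section{Introduction}

A module $M$ over a finite-dimensional algebra $A$ is Gorenstein projective, or totally reflexive, if $M$ and its $A$-dual have no higher extensions with $A$ and $M$ is reflexive \cite{AB}. Avramov and Martsinkovsky \cite{AM} asked whether these conditions are independent. Jorgensen--\c{S}ega \cite{JS} showed that the vanishing of the groups $\Ext^i(M,A)$, $i\geq 1$, does not suffice. Marczinzik \cite{Mar} gave further examples, and Ringel--Zhang \cite{RZ} proved full independence using a local algebra of dimension $6$. They call $A$ \emph{weakly Gorenstein} if this vanishing does imply that $M$ is Gorenstein projective. Representation-finite algebras are weakly Gorenstein, and all counterexamples known to us are wild. This leads to two questions. Is every tame algebra weakly Gorenstein? Which tame algebras can have infinitely many indecomposable Gorenstein projective modules? The difficulty is that neither the tame algebras nor their modules are classified.

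In this paper, we show that the answer to the first question is negative, and that in both questions the source of the phenomenon is the Frobenius part of $A$, that is, the largest basic projective module $P$ with $\nu P\cong P$. If $A$ is tame with $n$ simple modules and its Frobenius part vanishes, then only finitely many indecomposable modules $X$ satisfy $\Ext^i(X,A)=0$ for $1\leq i\leq 2n+2$ (Theorem~\ref{finiteness}). Hence $A$ is weakly Gorenstein and CM-finite, and total reflexivity can be tested by a fixed finite number of $\Ext$-groups. CM-finiteness was known for gentle algebras by Kalck \cite{Kalck} and for monomial algebras by Chen--Shen--Zhou \cite{CSZ}, and both properties were known for torsionless-finite algebras \cite{RZ}. Our proof uses no presentation of $A$ by quiver and relations.

It rests on a property of arbitrary tame algebras (section~\ref{s:defects}). Let $0\to Y\to Y'\to C\to 0$ be exact and let $X$ be indecomposable. If all morphisms $Y\to X$ extend to $Y'$, then the morphisms $X\to C$ which lift to $Y'$ form a subspace of codimension at most $4\dim\Ext^1(C,Y)$. The idea of testing tameness on families of extensions is due to Rickard \cite{Rickard}, cf.\ also de la Pe\~na \cite{dlP}. We use a non generic family, adapted to a composition series over $\End(X)$, and this is why the bound does not depend on $X$. In section~\ref{s:iteration}, we deduce that a finitely presented functor which vanishes on a large indecomposable module is small on its Auslander--Reiten translates.

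The counterexample is a biserial algebra of dimension $12$ depending on a scalar $q$ (section~\ref{s:example}). If $q$ is not a root of unity, the three conditions for total reflexivity are independent over it. As in \cite{JS} and \cite{RZ}, we use a line of modules on which the syzygy functor acts with infinite order, a device found in Schulz's work \cite{Schulz}. The construction requires a ground field which is not algebraic over a finite field. We do not know whether all tame algebras over $\overline{\mathbf F}_p$ are weakly Gorenstein.

In section~\ref{s:iteration}, we need a fact on additive functions on functor categories, close to the results of Crawley-Boevey \cite{CB94}. It is proved in the appendix.

\section{Terminology and notations}\label{s:notation}

Let $k$ be an algebraically closed field and $A$ a finite-dimensional $k$-algebra. Unless otherwise stated, modules are finite-dimensional right modules. We put $D=\Hom_k(?,k)$, $M^*=\Hom_A(M,A)$ and $\nu=?\ten_ADA$. We write $\tau$ for the Auslander--Reiten translation, $P(M)$ for the projective cover of $M$ and $\Omega M$ for the kernel of $P(M)\to M$.

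The algebra $A$ is \emph{tame} if, for each $d$, all but finitely many indecomposable modules of dimension $d$ occur in finitely many algebraic families parametrized by the affine line. This includes the representation-finite algebras. A module of dimension $d$ has at most $d$ indecomposable summands. Thus, if $A$ is tame, there is an algebraic family $(M_z)_{z\in Z}$ which contains all modules of dimension $d$ up to isomorphism, and where $Z$ is a finite disjoint union of varieties of dimension at most $d$.

We write $\cf(A)$ for the category of finitely presented $k$-linear functors $\mod A\to\mod k$. We refer to \cite{AR} for the following facts. The category $\cf(A)$ is abelian, and exactness is tested objectwise. Each object has a finite resolution by functors $\Hom(Y,?)$ and a finite coresolution by functors $D\Hom(?,Y)\cong ?\ten_ADY$. In particular, the functors $D\Ext^i(?,Y)$ belong to $\cf(A)$. For an indecomposable $Y$, the simple functor $S_Y$ is the cokernel of $\Hom(u,?)$, where $u:Y\to Y'$ is left almost split. The dimension of $S_Y(M)$ is the multiplicity of $Y$ as a direct summand of $M$. A functor $\cok\Hom(u,?)$ extends by the same formula to modules of arbitrary dimension, and evaluation at such a module is an exact functor on $\cf(A)$.

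The \emph{defects} of a short exact sequence $\delta:0\to Y\to Y'\to C\to 0$ are
\[
\delta_*(X)=\cok\big(\Hom(Y',X)\to\Hom(Y,X)\big),\qquad
\delta^*(X)=\cok\big(\Hom(X,Y')\to\Hom(X,C)\big).
\]
Both $\delta_*$ and $D\delta^*$ belong to $\cf(A)$. By Auslander's defect formula \cite[Theorem IV.4.1]{ARS}, we have
\begin{equation}\label{defect formula}
\dim\delta^*(X)=\dim\delta_*(\tau X).
\end{equation}

\section{Defects over tame algebras}\label{s:defects}

We fix our conventions on cocycles. If $M$ is a module, we write $m$ for the map sending an element of $A$ to the operator by which it acts on $M$, and similarly for other letters. A \emph{cocycle} from $M$ to $N$ is a linear map $\xi:A\to\Hom_k(M,N)$ such that
$\left[\begin{smallmatrix}n&\xi\\0&m\end{smallmatrix}\right]$
is a module structure on $N\oplus M$. For $f\in\Hom_k(M,N)$, we put $\partial f=nf-fm$. Then $f$ is $A$-linear if and only if $\partial f=0$, and $\Ext^1(M,N)$ is the space of cocycles modulo the image of $\partial$. We write $[\xi]$ for the class of $\xi$.

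\begin{theorem}\label{defect bound}
Suppose that $A$ is tame. Let $\delta:0\to Y\to Y'\to C\to 0$ be exact and let $X$ be an indecomposable module such that $\delta_*(X)=0$. Then we have
\[
\dim\delta^*(X)\leq 4\dim\Ext^1(C,Y).
\]
\end{theorem}

\begin{proof}
Put $r=\dim\delta^*(X)$ and $e=\dim\Ext^1(C,Y)$. If $e=0$, then $\delta$ splits, so we assume $e\geq 1$. Let $\zeta$ be a cocycle defining $\delta$. The map $g\mapsto[\zeta g]$ identifies $\delta^*(X)$ with an $\End(X)$-submodule of $\Ext^1(X,Y)$. The algebra $\End(X)$ is local with residue field $k$. So we can choose submodules
\[
0=W_0\subset W_1\subset\dots\subset W_r=\delta^*(X)
\]
with $\dim W_i=i$, and morphisms $g_i:X\to C$ such that $w_i=[\zeta g_i]$ lies in $W_i\setminus W_{i-1}$.

Fix positive integers $l$ and $p$, and let $L$ be the space of $r$-tuples $\Xi=(\Xi_1,\dots,\Xi_r)$ of scalar $l\times p$-matrices. Let $g_\Xi:X^p\to C^{lr}$ be the morphism with components $g_i\ten\Xi_i:X^p\to C^l$. We keep the letters $x$, $y$, $c$, $\zeta$ for direct sums of copies of the corresponding maps. Let $E_\Xi$ be the module $Y^{lr}\oplus X^p$ with the structure
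\[
\begin{bmatrix}y&\zeta g_\Xi\\0&x\end{bmatrix}.
\]
Its dimension is $d=lr\dim Y+p\dim X$. Let $T_\Xi$ be the space of those $\Xi'\in L$ for which there is a $\theta\in\End_k(E_\Xi)$ with
\begin{equation}\label{tangent}
\partial\theta=\begin{bmatrix}0&\zeta g_{\Xi'}\\0&0\end{bmatrix}.
\end{equation}

\emph{1st step: There is a $\Xi\in L$ such that $\dim T_\Xi\geq rlp-d$.} Let $(M_z)_{z\in Z}$ be a family as in section~\ref{s:notation}. The set of pairs $(\Xi,z)$ with $E_\Xi\cong M_z$ is constructible and projects onto $L$. Hence one of its fibres over $Z$ has dimension at least $rlp-d$. Since the $w_i$ are non zero, the map $\Xi\mapsto E_\Xi$ is an affine-linear embedding of $L$ into the variety of module structures. Our fibre is the intersection of $L$ with a $\GL_d$-orbit. Choose $\Xi$ on a component of maximal dimension. The orbit has dimension $d^2-\dim\End(E_\Xi)$, so its tangent space at $E_\Xi$ is the image of $\partial$. Therefore $T_\Xi$ contains the tangent space of the fibre at $\Xi$, and the claim follows.

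From now on, we fix such a $\Xi$ and write $g=g_\Xi$ and $\xi=\zeta g$.

\emph{2nd step: For each $\Xi'\in T_\Xi$, there are an endomorphism $\alpha$ of $X^p$ and a cocycle $\eta$ from $C^{lr}$ to $Y^{lr}$ such that}
\begin{equation}\label{relation}
[\zeta g_{\Xi'}]=[\xi\alpha]+[\eta g].
\end{equation}
Indeed, if we write $\theta=\left[\begin{smallmatrix}\beta&h\\ \varphi&\gamma\end{smallmatrix}\right]$, then (\ref{tangent}) means that
\[
\partial\varphi=0,\qquad \partial\beta+\xi\varphi=0,\qquad \partial\gamma=\varphi\xi,\qquad \partial h+\xi\gamma-\beta\xi=\zeta g_{\Xi'}.
\]
So $\varphi:Y^{lr}\to X^p$ is $A$-linear. Since $\delta_*(X)$ vanishes, it extends to $Y'^{\,lr}$. This means that there is a $k$-linear map $\psi:C^{lr}\to X^p$ with $\partial\psi=\varphi\zeta$. Then $\alpha=\gamma-\psi g$ is $A$-linear, and the last equation becomes
\[
\zeta g_{\Xi'}=\partial h+\xi\alpha+\eta g,\qquad\text{where }\eta=\xi\psi-\beta\zeta .
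\]
The $k$-linear map $\left[\begin{smallmatrix}\beta&0\\ \varphi&\psi\end{smallmatrix}\right]:Y'^{\,lr}\to E_\Xi$ has the coboundary $\left[\begin{smallmatrix}0&\eta\\0&0\end{smallmatrix}\right]$. This shows that $\eta$ is a cocycle.

\emph{3rd step: We have $\dim T_\Xi\leq p^2+l^2re$.} We identify $\Ext^1(X^p,Y)$ with $\Ext^1(X,Y)\ten k^p$, where $k^p$ consists of row vectors. Let $U$ be the image of the map $\Ext^1(C^{lr},Y)\to\Ext^1(X^p,Y)$ induced by $g$. Let $U_i$ be the image of $U\cap(W_i\ten k^p)$ in $(W_i/W_{i-1})\ten k^p$, which we identify with $k^p$ using $w_i$. Then we have
\[
\sum_{i=1}^r\dim U_i\leq\dim U\leq lre.
\]
Let $\Xi'$ and $\alpha$ be as in the second step, and let $\overline\alpha\in\Mat_p(k)$ be the class of $\alpha$ modulo the radical. Let $v$ be a row of $\Xi_i$ and $v'$ the corresponding row of $\Xi'_i$. By (\ref{relation}), the element $w_i\ten v'-(w_i\ten v)\alpha$ belongs to $U$. It also belongs to $W_i\ten k^p$, and its class modulo $W_{i-1}\ten k^p$ is $v'-v\overline\alpha$. Thus all rows of $\Xi'_i-\Xi_i\overline\alpha$ lie in $U_i$. It follows that $\dim T_\Xi\leq p^2+l\sum_i\dim U_i$.

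\emph{4th step: the conclusion.} By the first and the third step, we have
\[
rlp\leq p^2+l^2re+lr\dim Y+p\dim X
\]
for all $l$ and $p$. We put $p=2el$, divide by $l^2$ and let $l$ tend to infinity. We obtain $2re\leq 4e^2+re$, that is, $r\leq 4e$.
\end{proof}

\begin{corollary}\label{Ext bound}
If $A$ is tame and $Y$ is a module, then $\dim\Ext^1(X,Y)$ is bounded as $X$ runs through the indecomposable modules with $\Hom(Y,X)=0$.
\end{corollary}

\begin{proof}
Take $Y'$ to be the injective hull of $Y$. Then $\delta^*(X)=\Ext^1(X,Y)$.
\end{proof}

\begin{nonexample}
The corollary fails for the Kronecker quiver with three arrows. Let $Y$ be given by the three scalars $(1,1,0)$ and $X$ by the three matrices $(1,J_m,0)$, where $J_m$ is a nilpotent Jordan block of size $m$. Then $X$ is indecomposable and there are no non zero morphisms between $X$ and $Y$. The Euler form gives $\dim\Ext^1(X,Y)=m$.
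\end{nonexample}

\section{Iterated translates}\label{s:iteration}

By formula (\ref{defect formula}), Theorem~\ref{defect bound} says that if $\delta_*$ vanishes on $X$, it is bounded on $\tau X$. Since the conclusion is weaker than the hypothesis, an additional argument is needed to pass to the powers of $\tau$.

\begin{lemma}\label{filtration}
Each $F\in\cf(A)$ has a finite filtration whose factors are covariant defects of short exact sequences or simple functors $S_I$ with $I$ injective.
\end{lemma}

\begin{proof}
We use induction on $\dim F(DA)$. Write $F=\cok\Hom(u,?)$. If $F(DA)=0$, then $u$ is injective and $F$ is a covariant defect. Otherwise, there is a non zero morphism $\Hom(I,?)\to F$ for some indecomposable injective $I$. Its image $F'$ has $S_I$ as a quotient, say with kernel $F''$. The induction hypothesis applies to $F''$ and to $F/F'$.
\end{proof}

\begin{theorem}\label{iteration}
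Suppose that $A$ is tame. Let $(X_m)_{m\geq 0}$ be a sequence of indecomposable modules whose dimensions tend to infinity. Let $F\in\cf(A)$ be a functor such that $F(X_m)=0$ for all $m$. Then for each $r\geq 0$, we have
\[
\dim F(\tau^rX_m)=o(\dim X_m).
\]
\end{theorem}

\begin{proof}
It suffices to show that $\dim F(\tau^rX_m)/\dim X_m$ tends to $0$ along each non principal ultrafilter $\cu$. In this proof, `almost all' refers to $\cu$. Let $K$ be the ultrapower of $k$, which is algebraically closed, and put $B=A\ten_kK$. The ultraproduct $Z_\infty$ of a sequence of $A$-modules $Z_m$ is a $B$-module, in general of infinite dimension. The finite-dimensional $B$-modules are the ultraproducts of the sequences of bounded dimension. The same holds for their morphisms and exact sequences. Thus a functor $G=\cok\Hom(u,?)$ in $\cf(B)$ gives rise to functors $G_m=\cok\Hom(u_m,?)$ in $\cf(A)$, and $G(Z_\infty)$ is the ultraproduct of the spaces $G_m(Z_m)$. We put
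\[
\rho_r(G)=\lim_\cu\ \frac{\dim G_m(\tau^rX_m)}{\dim X_m}.
\]

\emph{1st step: The function $\rho_r$ is well defined, takes values in $\mathbf R_{\geq 0}$ and is additive on short exact sequences.} The limit is finite because $\tau$ and the $G_m$ multiply dimensions by at most a constant. A morphism $G\to G'$ is given by a morphism between presentations. So the induced map $G(Z_\infty)\to G'(Z_\infty)$ is an ultraproduct of linear maps $G_m(Z_m)\to G'_m(Z_m)$. Evaluation at $Z_\infty$ is exact. By \L o\'s's theorem, a short exact sequence in $\cf(B)$ therefore yields short exact sequences of vector spaces for almost all $m$. This gives the additivity, and also the independence of the presentation.

\emph{2nd step: We have $S_N(X_\infty)=0$ for each finite-dimensional indecomposable $B$-module $N$.} Let $u:N\to N'$ be minimal left almost split. Either $N$ is injective and $u$ is the projection modulo the socle, or $u$ begins a non split extension of $\tau^{-1}N$ by $N$ whose class is annihilated by the radical of $\End(N)$. Conversely, each of these conditions forces $u$ to be left almost split \cite[V.1, V.2]{ARS}. These conditions, like the indecomposability of $N$, only involve matrices of bounded size. So $u_m:N_m\to N'_m$ is left almost split for almost all $m$. Since $\dim N_m<\dim X_m$ for almost all $m$, the claim follows.

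\emph{3rd step: If $G(X_\infty)=0$, then $\rho_r(G)=0$ for all $r\geq 0$.} This is clear for $r=0$. Assume that it holds for $r$ and all such $G$. The subquotients of $G$ also vanish on $X_\infty$. By Lemma~\ref{filtration}, applied to $B$, we may assume that $G$ is of the form $S_I$ with $I$ injective, or of the form $\delta_*$. In the first case, we have $\rho_{r+1}(G)=0$ because translates have no injective summands. In the second case, $\delta$ is the ultraproduct of short exact sequences $\delta_m$ of bounded dimension, and $(\delta_m)_*(X_m)$ vanishes for almost all $m$. By Theorem~\ref{defect bound}, the dimensions of the $\delta_m^*(X_m)$ have a common bound for almost all $m$. Hence the functor $H=D\delta^*$ has a finite-dimensional value at $X_\infty$. By the first two steps and the induction hypothesis, we can apply Lemma~\ref{null} of the appendix to $\rho_r$ and $X_\infty$. We obtain $\rho_r(H)=0$. Now formula (\ref{defect formula}) shows that $\rho_{r+1}(G)=\rho_r(H)=0$.

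The theorem follows if we let $G$ be given by the constant sequence with value $F$.
\end{proof}

\section{Reminder on Gorenstein projective modules}

A module $M$ is \emph{Gorenstein projective} if it satisfies the following conditions:
\begin{itemize}
\item[G1)] $\Ext^i_A(M,A)=0$ for all $i\geq 1$;
\item[G2)] $\Ext^i_{A^{op}}(M^*,A)=0$ for all $i\geq 1$;
\item[G3)] the canonical map $M\to M^{**}$ is invertible.
\end{itemize}
Equivalently, $M$ is the cokernel of a differential in an exact complex of finitely generated projective modules whose $A$-dual is also exact. Following \cite{RZ}, we call $M$ \emph{semi-Gorenstein-projective} if it satisfies G1), and we call $A$ \emph{weakly Gorenstein} if all such modules are Gorenstein projective. The algebra $A$ is \emph{CM-finite} if it has only finitely many indecomposable Gorenstein projective modules up to isomorphism. If $\Ext^1(M,A)=0$ and $\Omega M$ is Gorenstein projective, then so is $M$ \cite[Corollary 2.11]{Holm}.

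We write $t(M)$ for the intersection of the kernels of all morphisms $M\to A$. It is the kernel of the natural map $M\to\Hom_k(M^*,A)\cong A\ten_k\nu M$. Therefore the functor $t$ belongs to $\cf(A)$.

The following lemma is well known, cf.\ \cite{AB} \cite{RZ}.

\begin{lemma}\label{syzygy}
Let $X$ be indecomposable and non projective with $\Ext^1(X,A)=0$. Then $\Omega X$ is indecomposable and non projective, it determines $X$ up to isomorphism, and $\dim X\leq(\dim A)^2\dim\Omega X$.
\end{lemma}

\begin{proof}
Each morphism from $\Omega X$ to a projective module extends to $P(X)$. It follows that $\Omega X$ has no projective summand, and that $\Omega$ induces an isomorphism between the stable endomorphism rings of $X$ and $\Omega X$. This proves the first claim. Since $X$ has no projective summand, the inclusion $\Omega X\to P(X)$ is the minimal left approximation by projective modules. So it is determined by $\Omega X$, and $P(X)$ is a summand of $A^h$, where $h=\dim\Hom(\Omega X,A)\leq\dim A\cdot\dim\Omega X$.
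\end{proof}

We say that $A$ has \emph{zero Frobenius part} if there is no projective module $P\neq 0$ with $\nu P\cong P$, cf.\ \cite{HX}. This holds for example if no non zero module is both projective and injective. The condition passes to $A^{op}$, since $\nu P\cong P$ implies $\nu(P^*)\cong DP\cong P^*$.

\section{Application to semi-Gorenstein-projective modules}\label{s:finiteness}

\begin{theorem}\label{finiteness}
Let $A$ be a tame algebra with $n$ simple modules and zero Frobenius part. Then, up to isomorphism, there are only finitely many indecomposable modules $X$ such that
\begin{equation}\label{vanishing}
\Ext^i(X,A)=0\quad\text{for }1\leq i\leq 2n+2.
\end{equation}
\end{theorem}

\begin{proof}
We assume that there are infinitely many and construct a projective module fixed by $\nu$.

\emph{1st step: There are indecomposable modules of arbitrarily large dimension which satisfy (\ref{vanishing}).} Otherwise, infinitely many of our modules have the same dimension. By Crawley-Boevey's theorem \cite[Corollary E]{CB88}, all but finitely many indecomposable modules of a given dimension over a tame algebra lie in homogeneous tubes. So one of our modules $X$ lies in such a tube, say with quasi-length $l$. The module of quasi-length $ml$ in this tube has a filtration with $m$ factors isomorphic to $X$. Hence it satisfies (\ref{vanishing}) for each $m$, a contradiction.

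We choose non projective indecomposable modules $X_m$ satisfying (\ref{vanishing}) whose dimensions $N_m$ tend to infinity. From now on, a letter $Z$ denotes a sequence of modules $Z_m$ of dimension $O(N_m)$, and all operations are performed termwise. We call $Z$ \emph{small} if $\dim Z_m=o(N_m)$, and we use the same word for sequences of vector spaces. We write $Z\approx Z'$ if
\[
\dim F(Z_m)-\dim F(Z'_m)=o(N_m)\quad\text{for all }F\in\cf(A).
\]
By the resolutions recalled in section~\ref{s:notation}, it is enough to test this on the functors $\Hom(Y,?)$, or else on the functors $D\Hom(?,Y)$. In particular, we have $Z'\approx Z$ if $Z'\subset Z$ and $Z/Z'$ is small. If $Z\approx Z'$, the multiplicities of a given indecomposable module in $Z_m$ and $Z'_m$ differ by $o(N_m)$. We call $Z$ \emph{good} if $t(Z)$ and $\Ext^1(Z,A)$ are small. This property is invariant under $\approx$.

\emph{2nd step: If $Z\approx Z'$, then $P(Z)\approx P(Z')$, $\Omega Z\approx\Omega Z'$ and $\tau Z\approx\tau Z'$.} Let $Q_1\to Q_0$ be a minimal projective presentation of a module $M$. The multiplicities of the summands of $Q_0$ and $Q_1$ are the dimensions of $\Hom(M,S)$ and $\Ext^1(M,S)$, where $S$ is simple. The claim now follows from the equalities
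\begin{align*}
\dim\Hom(\Omega M,Y)&=\dim\Hom(Q_0,Y)-\dim\Hom(M,Y)+\dim\Ext^1(M,Y),\\
\dim\Hom(Y,\tau M)&=\dim\Hom(Q_1,Y)-\dim\Hom(Q_0,Y)+\dim\Hom(M,Y).
\end{align*}

\emph{3rd step: If $Z$, $\tau Z$ and $\tau\Omega Z$ are good, then we have}
\[
P(\tau Z)\approx\nu P(\Omega^2Z)\quad\text{\emph{and}}\quad\Omega\tau Z\approx\tau\Omega Z .
\]
Put $I=\nu P(\Omega^2Z)$ and $M=\tau\Omega Z$. By applying $\nu$ to a minimal projective resolution of $Z$, we get an exact sequence
\[
0\to M\to I\to\tau Z\to D\Ext^1(Z,A)\to 0 .
\]
Let $Z'$ be the image of $I$ in $\tau Z$. Then $Z'\approx\tau Z$, so $Z'$ is good.

Let us show that $t(I)$ is small. Its image in $Z'$ lies in $t(Z')$ and is therefore small. Choose morphisms $h_1,\dots,h_s:M\to A$ which span $\Hom(M,A)$ modulo the restrictions of morphisms $I\to A$. We can take $s\leq\dim\Ext^1(Z',A)$. An element of $t(I)\cap M$ which is annihilated by all the $h_i$ belongs to $t(M)$. Hence
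\[
\dim\big(t(I)\cap M\big)\leq\dim t(M)+s\dim A,
\]
and $t(I)$ is indeed small.

An injective module $J$ with $t(J)=0$ embeds into a projective module and so is projective. Therefore we have $I=I'\oplus I''$, where $I'$ is projective and injective and $I''$ is small. Let $Z''$ be the image of $I'$ in $\tau Z$. Then $Z''\approx\tau Z$. The kernel $I'\cap M$ of $I'\to Z''$ contains no non zero summand of $I'$, because the translate $M$ has no injective summand. So $I'=P(Z'')$ and $I'\cap M=\Omega Z''$. Using the second step, we obtain
\[
P(\tau Z)\approx I'\approx I\quad\text{and}\quad\Omega\tau Z\approx I'\cap M\approx M.
\]

\emph{4th step: The sequences $Z^{r,j}=\tau^r\Omega^jX$ are good for $r\geq 0$ and $1\leq j\leq 2n+1$.} By Lemma~\ref{syzygy}, the module $\Omega^jX_m$ is indecomposable, and its dimension lies between two fixed positive multiples of $N_m$. The functor $t\oplus D\Ext^1(?,A)$ vanishes on it, by (\ref{vanishing}) and because $j\geq 1$. The claim follows from Theorem~\ref{iteration}.

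\emph{5th step: For each $r\geq 0$, we have}
\begin{align}
\Omega Z^{r,j}&\approx Z^{r,j+1}&&\text{\emph{for} }1\leq j\leq 2n,\label{first}\\
P(Z^{r+1,j})&\approx\nu P(Z^{r,j+2})&&\text{\emph{for} }1\leq j\leq 2n-1.\label{second}
\end{align}
Relation (\ref{first}) is clear for $r=0$. Assume that it holds for $r$. Then $\tau\Omega Z^{r,j}\approx Z^{r+1,j+1}$ by the second step. So by the fourth step, the third step applies to $Z=Z^{r,j}$ for $1\leq j\leq 2n$. Its second relation gives (\ref{first}) for $r+1$. Its first relation gives (\ref{second}) for $r$, since $\Omega^2Z^{r,j}\approx Z^{r,j+2}$ for $j\leq 2n-1$.

\emph{6th step: the conclusion.} The sequence $Z^{0,2n+1}$ is not small. So there is an indecomposable projective module $Q$ whose multiplicity in $P(Z^{0,2n+1})$ is not $o(N_m)$. By (\ref{second}), the multiplicity of $\nu Q$ in $P(Z^{1,2n-1})$ is not $o(N_m)$. In particular, $\nu Q$ is projective. We repeat the argument $n$ times and find that $Q,\nu Q,\dots,\nu^nQ$ are all projective and indecomposable. Two of them are isomorphic, say $\nu^aQ\cong\nu^bQ$ with $a<b$. Then $\nu^aQ\oplus\dots\oplus\nu^{b-1}Q$ is fixed by $\nu$, contrary to the hypothesis.
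\end{proof}

\begin{corollary}\label{weakly Gorenstein}
Let $A$ be a tame algebra with zero Frobenius part. Then we have:
\begin{itemize}
\item[1)] The algebras $A$ and $A^{op}$ are weakly Gorenstein and CM-finite.
\item[2)] There is an integer $s$ such that each module $M$ with $\Ext^i(M,A)=0$ for $1\leq i\leq s$ is Gorenstein projective.
\item[3)] If $A$ has finite injective dimension on both sides, its singularity category has only finitely many indecomposable objects up to isomorphism.
\end{itemize}
\end{corollary}

\begin{proof}
1) By the theorem, there are only finitely many isomorphism classes of non projective indecomposable semi-Gorenstein-projective modules. By Lemma~\ref{syzygy}, the operation $\Omega$ permutes them. So each of them has a periodic projective resolution. If we continue it periodically in the other direction, we get an exact complex with exact dual. Both hypotheses on $A$ are left-right symmetric.

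2) Consider the finitely many indecomposable modules which satisfy (\ref{vanishing}) but not G1). It suffices to take $s\geq 2n+2$ so large that each of them has a non zero group $\Ext^i(?,A)$ with $1\leq i\leq s$.

3) In this case, the singularity category is equivalent to the stable category of Gorenstein projective modules \cite{Buchweitz}.
\end{proof}

\section{A tame algebra which is not weakly Gorenstein}\label{s:example}

Tame self-injective algebras of infinite type show that CM-finiteness can fail when the Frobenius part is not zero. We now show that the other conclusion of Corollary~\ref{weakly Gorenstein}~1) can fail as well.

\begin{notation}
Let $q$ be a non zero scalar. We define scalars $[n]$, $n\in\Z$, by $[0]=0$, $[1]=1$ and
\[
[n+1]=(1+q)[n]-q[n-1].
\]
For $n\geq 1$, we have $[n]=1+q+\dots+q^{n-1}$ and $[-n]=-q^{-n}[n]$. Let $A_q$ be given by the quiver with vertices $1,2,3$ and arrows
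\[
x:1\to 1,\qquad a:1\to 2,\qquad b:2\to 1,\qquad c:3\to 2,
\]
composed from left to right, and by the relations
\[
xa=0,\qquad x^2=q\,abab,\qquad bx=-(1+q)\,bab,\qquad baba=0,\qquad cb=0.
\]
\end{notation}

\begin{theorem}\label{example}
The algebra $A=A_q$ is biserial, tame and of dimension $12$. Moreover:
\begin{itemize}
\item[1)] Suppose that $[n]\neq 0$ for all $n\geq 1$. Then neither $A$ nor $A^{op}$ is weakly Gorenstein. For each of the conditions G1), G2), G3), there is an $A$-module which does not satisfy it but satisfies the other two.
\item[2)] If $[n]=0$ for some $n\geq 1$, then $A$ is weakly Gorenstein.
\end{itemize}
\end{theorem}

The hypothesis of 1) holds if $q$ is not a root of unity, and also if $q=1$ and $k$ has characteristic $0$.

\begin{proof}
\emph{1st step: the algebra.} Give $x$ the degree $3$ and the other arrows the degree $1$, and read the relations as rewriting rules from left to right. The overlaps are $xxx$, $xxa$, $bxx$, $bxa$, $cbx$, $cbaba$ and $bababa$. Each of them reduces to $0$ in both ways. By the diamond lemma, the projective modules $P_i=e_iA$ have the bases
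\[
P_1:\ e_1,\ x,\ a,\ ab,\ aba,\ abab;\qquad P_2:\ e_2,\ b,\ ba,\ bab;\qquad P_3:\ e_3,\ c.
\]
Put $z=ab$ and $w=z^2$. The algebra $\Lambda=e_1Ae_1$ has the basis $e_1,x,z,w$, with
\[
x^2=qw,\qquad xz=0,\qquad zx=-(1+q)w .
\]
The product is a non degenerate pairing on the span of $x$ and $z$. So $\Lambda$ is self-injective and $P_1$ has the simple socle $kw$. Since $\dim P_1=6=\dim Ae_1$, the module $P_1$ is injective and $\nu P_1\cong P_1$. For $n\in\Z$, put $u_n=[n]x+[n+1]z$. This element is not zero, and we have
\begin{equation}\label{u}
u_nu_{n+1}=0,\qquad u_na=[n+1]\,aba,\qquad bu_n=-q[n-1]\,bab .
\end{equation}

The modules $P_2$, $P_3$ and $Ae_3$ are uniserial. The radicals of $P_1$, $Ae_1$ and $Ae_2$ are $xA+aA$, $Au_1+Ab$ and $Aa\oplus Ac$. In each case, the two summands are uniserial with an intersection of dimension at most $1$. So $A$ is biserial, and hence tame by \cite{CB95}. (Alternatively, rescaling $x$ gives a degeneration of $A$ to a string algebra, and one can use \cite{Geiss} and \cite{WW}.)

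In the next three steps, we assume that $[n]\neq 0$ for all $n\neq 0$. We write morphisms between projective modules as matrices acting by left multiplication.

\emph{2nd step: an exact complex $T$.} Put $T_0=T_1=P_1\oplus P_2$, and $T_n=P_1$ for the other $n\in\Z$. Define $d_n:T_{n+1}\to T_n$ by $d_n=u_n$ for $|n|\geq 2$ and
\[
d_{-1}=\begin{bmatrix}x&aba\end{bmatrix},\qquad
d_0=\begin{bmatrix}x&a\\-qb&0\end{bmatrix},\qquad
d_1=\begin{bmatrix}u_1\\-q\,bab\end{bmatrix}.
\]
The relations, together with (\ref{u}) and $u_{-1}=-q^{-1}x$, show that $d_nd_{n+1}=0$. For $n\neq-1$, the module $u_nA$ has the basis $u_n,aba,w$. The image of $d_{-1}$ has the basis $x,aba,w$. So $d_n$ has rank at least $3$ for $n\neq 0$. The image of $d_0$ contains $aA\oplus 0$ and projects onto $bA$, so that $d_0$ has rank at least $4+3=7$. Since $T_0$ and $T_1$ have dimension $10$ and the other terms have dimension $6$, the complex $T$ is exact.

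\emph{3rd step: The complexes $\Hom(T,P_1)$ and $\Hom(T,P_2)$ are exact. The complex $\Hom(T,P_3)$ has the term $kc$ in degrees $0$ and $1$, no other non zero terms, and zero differential.} The claim for $P_1$ holds because $P_1$ is injective, and the claim for $P_3$ is immediate. The terms of $\Hom(T,P_2)$ have dimension $4$ in degrees $0$ and $1$, and dimension $2$ otherwise. For $n\neq 0$, the map induced by $d_n$ is not zero. This follows from (\ref{u}) for $|n|\geq 2$, from $bx\neq 0$ for $n=-1$, and from $(0,e_2)d_1=-q\,bab$ for $n=1$. The map induced by $d_0$ has rank at least $3$, because the elements
\[
(b,0)d_0=(bx,ba),\qquad(0,e_2)d_0=(-qb,0),\qquad(0,ba)d_0=(-q\,bab,0)
\]
are linearly independent. Hence $\Hom(T,P_2)$ is exact.

\emph{4th step: proof of 1).} We begin with a general observation. Let $U$ be a complex of finitely generated projective modules such that $U^*$ is exact and $H_i(U)=0$ for $i>n$. Let $M$ be the cokernel of $U_{n+1}\to U_n$. Then $M$ satisfies G1), and $M^*$ has the projective resolution $\dots\to U_{n-2}^*\to U_{n-1}^*$. It follows that $M\to M^{**}$ has the kernel $H_n(U)$ and the cokernel $H_{n-1}(U)$, and that $\Ext^i(M^*,A)=H_{n-1-i}(U)$ for $i\geq 1$.

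We modify $T$ by adding a summand $P_3$ in each of the degrees $-1$ and $0$. For $n=-1$ and $n=0$, we add to $d_n$ the component $c:P_2\to P_3$, from the summand $P_2$ of $T_{n+1}$ to the new summand in degree $n$. The differential vanishes on the new summands. Since $cb=0$, we obtain a complex $U$. The new summands form a subcomplex with quotient $T$. So we have
\[
H_0(U)\cong H_{-1}(U)\cong P_3,\qquad H_i(U)=0\ \text{ otherwise}.
\]
For $i=1,2$, we have $\Hom(P_3,P_i)=0$, so that $\Hom(U,P_i)=\Hom(T,P_i)$ is exact. The complex $\Hom(U,P_3)$ is the direct sum of two shifted copies of the isomorphism $ke_3\to kc$. Thus $U^*$ is exact.

For $n=0$, the observation yields a module which satisfies G1) and G2) but not G3). For $n=2$, it shows that $P_1/u_2A$ satisfies G1) and G3) but not G2). In particular, $A$ is not weakly Gorenstein.

Now let $N$ be the cokernel of $d_{-1}$ in $T$. By the third step, $T^*$ has cohomology exactly in degrees $0$ and $1$. So $\Ext^1(N,A)\neq 0$, and $N^*$ has the projective resolution $\dots\to T_{-3}^*\to T_{-2}^*$. Since $T$ is exact, $N$ satisfies G2) and G3) but not G1). Finally, the observation applies to the complex of left modules $T^*$. It shows that the cokernel of $T_{-1}^*\to T_0^*$ satisfies G1) but not G3). So $A^{op}$ is not weakly Gorenstein.

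\emph{5th step: proof of 2).} Let $M$ be semi-Gorenstein-projective with minimal projective resolution $Q$. The simple module at the vertex $3$ does not occur in the radical of $A$. So $P_3$ is not a summand of $Q_i$ for $i\geq 1$. For these $i$, all morphisms $Q_i\to P_3$ take values in the socle of $P_3$, which is the simple module $S$ at the vertex $2$. By minimality, we get
\[
\Hom(Q_i,S)=\Ext^i(M,P_3)=0\quad\text{for }i\geq 2 .
\]
Thus $\Omega^2M$ has a resolution by sums of copies of $P_1$. It is of the form $R\ten_\Lambda e_1A$, where $R$ is a free resolution of a $\Lambda$-module. Since $\Lambda$ is self-injective, $R$ extends to an exact complex $\widehat R$ of finitely generated free $\Lambda$-modules, and $\Hom_\Lambda(\widehat R,\Lambda)$ is exact as well. Put $V=\widehat R\ten_\Lambda e_1A$. To show that $V$ and $V^*$ are exact, it remains to consider the complexes
\[
Ve_2=\widehat R\ten_\Lambda e_1Ae_2\quad\text{and}\quad\Hom_A(V,P_2)=\Hom_\Lambda(\widehat R,e_2Ae_1).
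\]
Both are exact in large degrees. We have $e_1Ae_2\cong\Lambda/\Lambda u_{-1}$ and $e_2Ae_1\cong\Lambda/u_1\Lambda$. By (\ref{u}), the syzygy of $\Lambda/\Lambda u_j$ is $\Lambda/\Lambda u_{j-1}$, and that of $\Lambda/u_j\Lambda$ is $\Lambda/u_{j+1}\Lambda$. If $[n]=0$, then $q^n=1$ and $u_{j+n}=u_j$ for all $j$. So both modules are periodic. By dimension shifting, the homology of each of our two complexes is periodic, and hence vanishes in all degrees. Therefore $\Omega^2M$ is Gorenstein projective, and so is $M$.
\end{proof}

\begin{remark}
Under the hypothesis of 1), the module $P_1/u_{-m}A$, $m\geq 2$, satisfies $\Ext^i(?,A)=0$ for $1\leq i<m$ but not for $i=m$, as the complex $T$ shows. So over $A_q$, no fixed finite number of $\Ext$-groups detects condition G1). Thus the hypothesis on the Frobenius part cannot be omitted in part 2) of Corollary~\ref{weakly Gorenstein} either.
\end{remark}

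\section{Appendix: Additive functions on functor categories}

Let $K$ be an algebraically closed field and $B$ a finite-dimensional $K$-algebra. The argument below, which attaches a module to an additive function by means of an injective hull, follows the method of \cite{CB94}.

\begin{lemma}\label{null}
Let $X$ be a $B$-module, possibly of infinite dimension, and $\rho$ a function from the objects of $\cf(B)$ to $\mathbf R_{\geq 0}$ which is additive on short exact sequences. Suppose that
\begin{itemize}
\item[a)] $S_N(X)=0$ for each finite-dimensional indecomposable module $N$;
\item[b)] $\rho(G)=0$ whenever $G(X)=0$.
\end{itemize}
Then $\rho(H)=0$ whenever $H(X)$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $\ca$ be the quotient of $\cf(B)$ by the Serre subcategory of the functors which vanish on $X$. By b), the function $\rho$ descends to $\ca$. Evaluation at $X$ induces a faithful exact $K$-linear functor on $\ca$. So $H$ has finite length in $\ca$, and we may assume that it is simple. Then $\End_\ca(H)$ is a finite-dimensional division algebra and thus equals $K$.

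Suppose that $\rho(H)>0$. The category $\ca$ is an exact full abelian subcategory of the Grothendieck category $\opname{Ind}\ca$. Each subobject in $\opname{Ind}\ca$ of an object of $\ca$ is a filtered union of subobjects lying in $\ca$. In particular, $H$ remains simple. Let $E$ be its injective hull in $\opname{Ind}\ca$.

\emph{1st step: For each $G\in\ca$, we have $\dim\Hom(G,E)\leq\rho(G)/\rho(H)$.} We use induction on the integer part of $\rho(G)/\rho(H)$. If there is a non zero morphism $G\to E$, its image contains $H$. So there are subobjects $G''\subset G'\subset G$ in $\ca$ with $G'/G''\cong H$. In particular, $\rho(G)\geq\rho(H)$. The functor $\Hom(?,E)$ is exact and $\Hom(H,E)=K$. It now suffices to apply the induction hypothesis to $G''$ and $G/G'$.

\emph{2nd step: the contradiction.} By the first step, $\Phi=D\Hom(?,E)$ defines an exact $K$-linear functor $\cf(B)\to\mod K$. The contravariant functor $Y\mapsto\Phi(\Hom(Y,?))$ on $\mod B$ is left exact. So it is represented by a finite-dimensional module $M$. Since $\Phi$ is exact, it follows that $\Phi(G)\cong G(M)$ for all $G$. We have $\Phi(H)\neq 0$, so $M$ has an indecomposable summand $N$, and $\Phi(S_N)=S_N(M)\neq 0$. But by a), the functor $S_N$ becomes zero in $\ca$.
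\end{proof}

\end{document}
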